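\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:Short}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Towards Hilali's conjecture for elliptic spaces\\ with short Whitehead products}
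\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hilali's conjecture predicts that the total rational homotopy of an elliptic space has dimension at most that of its total rational cohomology.
Lusternik--Schnirelmann theory gives this inequality up to a factor of two.
In this article we lower the factor to $7/4$ for every elliptic space whose iterated triple Whitehead products vanish rationally.
No condition is placed on the terms of word length three or more in the minimal model.

The result follows from an inequality, valid for all elliptic spaces, that bounds the total Betti number from below in terms of the lower central series of the homotopy Lie algebra.
In an explicit range this inequality gives the conjecture itself.
We do not settle the conjecture in general.
\end{abstract}
{\small\textit{Keywords:} rational homotopy theory, elliptic spaces, Hilali conjecture, differential graded modules}

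\tableofcontents

\section{Introduction}
This article compares the size of the rational homotopy of an elliptic space with the size of its rational cohomology.

A simply connected space $X$ is \emph{elliptic} if the three numbers
\[
p=\dim \pi_\od(X)\otimes\Q\,,\qquad
q=\dim \pi_\ev(X)\otimes\Q\,,\qquad
h=\dim H^\ast(X;\Q)
\]
are finite.
Compact simply connected homogeneous spaces are the standard examples.
In 1990, Hilali \cite{hilali} conjectured that every elliptic space satisfies
\[
p+q\leq h\,.
\]
Two classical theorems come within a factor of two of this.
Halperin \cite{halperin} proved that $q\leq p$.
F\'elix and Halperin \cite{felix_halperin} proved that the rational category of $X$ is at least $p$, which forces $h\geq p+1$.
Together they give
\begin{equation}
\label{eqn:Classical}
p+q\leq 2h-2\,.
\end{equation}

The conjecture is known for pure spaces \cite{hilali}, for hyperelliptic spaces \cite{ffmm}, for two-stage spaces \cite{amann}, and in formal dimension at most twenty \cite{cattalani}.
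Each of the first three classes is defined by restricting the whole differential of the minimal model.
In each of them the homotopy Lie algebra $L=\pi_\ast(\Omega X)\otimes\Q$ satisfies $[L,[L,L]]=0$.
This last condition is much weaker, since it concerns only the quadratic part of the differential.
It allows arbitrarily many stages, and it allows even homotopy classes with trivial Hurewicz image (Example \ref{exam:NonHyper}).
To our knowledge, no factor smaller than the one in \eqref{eqn:Classical} was known under this condition.

Our main result provides one:
\begin{thmA}
Let $X$ be an elliptic space with $[L,[L,L]]=0$. Then
\[
\dim \pi_\ast(X)\otimes\Q\;\leq\;\frac74\,\dim H^\ast(X;\Q)-\frac32\,.
\]
\end{thmA}
\noindent
This falls short of the conjecture, which we do not prove even under the stated hypothesis.
The theorem is a special case of an inequality for arbitrary elliptic spaces, Theorem \ref{thm:General}, which does give $p+q\leq h$ in an explicit range (Corollary \ref{cor:Range}).

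Let us outline the argument.
We regard the minimal model $A$ of $X$ as a differential graded module over itself and filter it by $h$ one-dimensional layers.
Consecutive layers are joined by elements $b_1,\dotsc,b_{h-1}$ of the enveloping algebra $UL$, which we call \emph{links}, and $b_{i+1}b_i=0$ for all $i$.
Over a domain, relations of this kind double the obvious lower bound on the number of layers.
Bounds of this doubled form are familiar from the work of Dixmier \cite{dixmier} on nilpotent Lie algebras, of Allday and Puppe \cite{allday_puppe} on torus actions, and of Avramov, Buchweitz and Iyengar \cite{abi} on differential modules.
When $X$ has even homotopy, however, $UL$ may have zero divisors \cite{aubry_lemaire}, and this is the difficulty we have to address.

Call a link \emph{linear} if it is indecomposable in $UL$, and let $\nu$ be the number of links that are not linear.
We estimate $\nu$ from both sides.
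Two consecutive linear links have the same leading term, which is an odd element of square zero, and this lets us treat two layers as one in a depth argument.
The outcome is $h\geq 2p-2\nu$.
On the other hand, a weighted version of the Toomer invariant shows that $\nu$ is small unless $h$ is already well above $p$.
Eliminating $\nu$ gives the theorem.

\paragraph*{Organisation.}
Section \ref{S:Modules} sets up weightings of the minimal model, attaches a $UL$-module to each differential graded module, and defines the links.
Section \ref{S:Depth} proves the lower bound for $\nu$ and Section \ref{S:Weights} proves the upper bound.
In Section \ref{S:Bounds} we combine the two and describe what remains open.

\paragraph*{Notation and conventions.}
\begin{itemize}
  \item Everything is defined over $\Q$, and elements of graded objects are taken to be homogeneous. Our reference for Sullivan algebras and semifree modules is \cite{fht}.

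  \item $A=(\Lambda V,d)$ is the minimal model of the elliptic space $X$. Thus $V=V^{\geq 2}$ is finite dimensional, $p=\dim V^\od$ and $q=\dim V^\ev$. We write $d=d_2+d_3+\dotsb$, where $d_kV\subset\Lambda^kV$.

  \item The space $V^n$ is dual to $L_{n-1}$, and $d_2$ is dual to the bracket \cite[Section 21]{fht}. In particular $p=\dim L_\ev$.

  \item We write $U=UL$, and $\m$ for its augmentation ideal. All $U$-modules are graded left modules. For such a module $N$, we write $H^j(L;N)$ for the cohomology in word length $j$ of the Chevalley--Eilenberg complex $\Lambda V\otimes N$.

  \item An \emph{$A$-module} is a differential graded $A$-module.
\end{itemize}

\section{Modules over the minimal model}
\label{S:Modules}
In this section we introduce the objects that are counted in the rest of the article.

\subsection{Orders and weightings}
Let $L=L^{(1)}\supset L^{(2)}\supset\dotsb$ be the lower central series, with associated graded Lie algebra $\gr L$.
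Choose a basis $\ell_1,\dotsc,\ell_n$ of $L$, in non-decreasing order of degree, such that each $L^{(j)}$ is spanned by basis elements.
Let $v_1,\dotsc,v_n$ be the dual basis of $V$; we call its elements the \emph{generators}.
The \emph{order} $\ord v_i$ is the largest $j$ for which $\ell_i\in L^{(j)}$.
The order of a monomial is the sum of the orders of its factors.

Since $[L^{(i)},L^{(j)}]\subset L^{(i+j)}$, every monomial of $d_2v_i$ has order at most $\ord v_i$.
In particular $d_2$ vanishes on generators of order one.
The part $\delta$ of $d_2$ that preserves order is dual to the bracket of $\gr L$.
As $\gr L$ is generated by $L/L^{(2)}$, the map $\delta$ is injective on the span of the generators of any fixed order $j\geq 2$.

\begin{definition}
A \emph{weighting of slope $\kappa$} assigns an integer $\wt v_i$ to each generator, extended additively to monomials, in such a way that every monomial of $dv_i$ has weight at least $\wt v_i+\kappa$.
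An element has \emph{weight at least $t$} if all of its monomials do.
\end{definition}

Word length is a weighting of slope $1$.
The next result supplies the other weighting that we need.

\begin{lemma}
\label{lem:Weighting}
Suppose that $L^{(w+1)}=0$ with $w\geq 2$, and put $\kappa=3w-2$.
Then $\wt v_i=\kappa-\ord v_i$ is a weighting of slope $\kappa$.
\end{lemma}
\begin{proof}
We must show that if a monomial $\mu$ of word length $k$ occurs in the differential of a generator $v$, then
\[
\ord\mu-\ord v\leq (k-2)\kappa\,.
\]
This was noted above for $k=2$.
For $k\geq 4$ it follows from $kw-1\leq (k-2)(3w-2)$.
For $k=3$ it can only fail if $\ord v=1$ and all three factors of $\mu$ have order $w$.

Suppose then that $\ord v=1$, and let $\eta$ be the part of $d_3v$ of order $3w$.
From $d^2v=0$ and $d_2v=0$ we get $d_2d_3v=0$.
The part of this equation of order $3w$ reads
\[
0=\delta\eta=\sum_{\ord v_i=w}\delta(v_i)\,\frac{\partial\eta}{\partial v_i}\,.
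\]
The elements $\delta(v_i)$ in this sum are linearly independent and involve only generators of order less than $w$, whereas the partial derivatives involve only generators of order $w$.
Hence all the partial derivatives vanish, and $\eta=0$.
\end{proof}

We need a version of the acyclic closure of $A$ that is compatible with weights.
Let $\overline V$ have basis $\bar v_1,\dotsc,\bar v_n$ with $|\bar v_i|=|v_i|-1$.
Put $W=\Lambda\overline V$ and $R=A\otimes W$, with augmentation $\varepsilon\colon R\to\Q$.
A weighting of slope $\kappa$ extends to $R$ by $\wt\bar v_i=\wt v_i-\kappa$.

\begin{lemma}
\label{lem:Closure}
There is a differential making $R$ a relative Sullivan algebra over $A$, and a linear map $\sigma\colon R\to R$ with $d\sigma+\sigma d=\mathrm{id}-\varepsilon$ and $\varepsilon\sigma=0$.
For every weighting of slope $\kappa$, the map $d$ raises weight by at least $\kappa$ and $\sigma$ lowers weight by at most $\kappa$.
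\end{lemma}
\begin{proof}
Suppose that $d$ and $\sigma$ have been defined on the subalgebra generated by the $v_i$ and $\bar v_i$ with $i<j$.
This subalgebra contains the cocycle $dv_j$.
Set
\[
u_j=v_j-\sigma(dv_j)\,,\qquad d\bar v_j=u_j\,.
\]
Then $du_j=0$, and $\sigma(dv_j)$ has weight at least $\wt v_j$.
The triangular substitution $v_i\mapsto u_i$ therefore preserves the filtration by weight, as does its inverse.
It identifies the subalgebra on the first $j$ pairs of generators with $\bigotimes_{i\leq j}\Lambda(u_i,\bar v_i)$.

Let $s$ be the derivation with $su_i=\bar v_i$ and $s\bar v_i=0$.
On polynomials of degree $k\geq 1$ in the $u_i$ and $\bar v_i$ we have $ds+sd=k$, and we put $\sigma=s/k$ there.
On constants we put $\sigma=0$.
\end{proof}

\subsection{The fibre of a module}
Let $M$ be an $A$-module with semifree resolution $P$.
The \emph{fibre} of $M$ is
\[
\Phi M=H\big(\Hom_A(P,\Q)\big)=\mathrm{Ext}_A(M,\Q)\,.
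\]
Filtering $\Hom_A(P,A)$ by the word length of the target gives a spectral sequence whose first page is $\Lambda V\otimes\Phi M$.
This page is a differential graded module over $(\Lambda V,d_2)$, so it is the Chevalley--Eilenberg complex of a unique $U$-module structure on $\Phi M$.
Explicitly, write the part of the differential of $P$ that is linear in $V$ as $\sum_i v_i\otimes\theta_i$.
Then $\ell_i$ acts, up to sign, by the transpose of $\theta_i$.
A short exact sequence of $A$-modules induces a long exact sequence of fibres, whose maps are $U$-linear with the usual sign conventions.

\begin{lemma}
\label{lem:FibreOfQ}
The fibre $\Phi\Q$ is the graded dual $W^\vee$, and it is the free $U$-module on $\varepsilon$.
For the weighting of Lemma \ref{lem:Weighting}, a functional in $\m^k\varepsilon$ vanishes on all monomials of $W$ of weight greater than $-k$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:Closure} to the weighting by word length.
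It shows that $dW\subset\Lambda^{\geq 1}V\otimes W$, so that $\Phi\Q=W^\vee$.
It also shows that the associated graded complex $\Lambda V\otimes W$ has cohomology $\Q$.
The graded dual of this complex computes $\mathrm{Tor}^U(\Q,W^\vee)$, and hence $W^\vee$ is free on $\varepsilon$.

For the weighting of Lemma \ref{lem:Weighting} we have $\wt\bar v_i=-\ord v_i$, so all monomials of $W$ have weight at most zero.
Suppose that $v_i\otimes\mu'$ occurs in $d\mu$, where $\mu$ and $\mu'$ are monomials of $W$.
Then $\kappa-\ord v_i+\wt\mu'\geq\wt\mu+\kappa$, so $\wt\mu\leq\wt\mu'-1$.
The second assertion follows by induction on $k$.
\end{proof}

\subsection{Layers and links}
Choose cocycles $1=z_0,z_1,\dotsc,z_{h-1}$, of degrees $n_0\leq n_1\leq\dotsb\leq n_{h-1}$, that represent a basis of $H(A)$.
Choose also a graded complement $C$ to the cocycles of $A$.
For $0\leq i\leq h$ put
\[
M_i=\mathrm{span}\{z_j\mid j\geq i\}\oplus C^{\geq n_i-1}\oplus d\big(C^{\geq n_i-1}\big)\,,
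\]
where $n_h:=n_{h-1}$.
The subcomplex $M_i$ lies in degrees at least $n_i-1$ and contains $A^{\geq n_i+1}$.
Since $A^0=\Q$ and $A^1=0$, it is an $A$-submodule.
We thus have a filtration
\[
A=M_0\supset M_1\supset\dotsb\supset M_h
\]
with $M_h$ acyclic.
Taking the coefficient of $z_i$ defines a quasi-isomorphism of $A$-modules from the \emph{layer} $K_i=M_i/M_{i+1}$ to $\Q[-n_i]$.
By Lemma \ref{lem:FibreOfQ}, the fibre $\Phi K_i$ is the free $U$-module on the class $e_i$ of this map.

\begin{definition}
For $1\leq i\leq h-1$, the connecting map $\Phi K_i\to\Phi K_{i-1}$ of the extension
\[
0\longrightarrow K_i\longrightarrow M_{i-1}/M_{i+1}\longrightarrow K_{i-1}\longrightarrow 0
\]
sends $e_i$ to $b_ie_{i-1}$ for a unique $b_i\in U$, called the \emph{$i$-th link}.
The link is \emph{linear} if $b_i\notin\m^2$.
We write $\nu$ for the number of indices $i$ with $b_i\in\m^2$, including those with $b_i=0$.
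\end{definition}

Every link lies in $\m$.
Indeed, if $b_i$ were a non-zero scalar then $M_{i-1}/M_{i+1}$ would be acyclic, whereas its cohomology has dimension two.
Consecutive connecting maps compose to zero, so that
\begin{equation}
\label{eqn:Links}
b_{i+1}b_i=0\,.
\end{equation}

\section{Linear links and depth}
\label{S:Depth}
We now show that $h$ is close to $2p$, or larger, whenever most links are linear.

Write $U'$ for the graded algebra associated with the $\m$-adic filtration of $U$, so that $U'\cong U(\gr L)$.
Write $\ini(u)\in U'$ for the initial form of a non-zero element $u\in U$.
The $\m$-adic filtration is finite in each degree.

\begin{definition}
A $U$-module $N$ is \emph{deep} if $H^j(L;N)=0$ for all $j<p$.
\end{definition}
Shifts and extensions of deep modules are deep.

\begin{lemma}
\label{lem:Deep}
Let $N$ be a $U$-module of finite type with a descending filtration, finite in each degree, such that $\m F^jN\subset F^{j+1}N$.
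Suppose that, up to shift, $\gr N$ is isomorphic either to $U'$ or to $U'/U'a$, where $a$ is a non-zero odd element of $\gr L$ with $a^2=0$.
Then $N$ is deep.
\end{lemma}
\begin{proof}
Filter $\Lambda V\otimes N$ by the filtration degree in $N$ minus the order in $\Lambda V$.
The associated graded complex is the Chevalley--Eilenberg complex of $\gr L$ with coefficients in $\gr N$.
Filter this in turn by the Poincar\'e--Birkhoff--Witt length in $\gr N$ minus the word length in $\Lambda V$.
Both filtrations are finite in each degree and word length, so it suffices to prove the vanishing for the resulting Koszul complex.

Choose a basis of $\gr L$, containing $a$ in the second case.
The Koszul complex is a tensor product with one factor for each basis element.
An even element $t$ contributes $\Lambda(y)\otimes\Q[t]$ with differential $y\otimes t$, whose cohomology lies in word length one.
Each odd element contributes a factor in non-negative word lengths.
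There are $p$ even elements, so the cohomology vanishes in word lengths below $p$.
\end{proof}

The next proposition is a form of the depth theorem of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{fhjlt}.
Its proof is the usual ghost argument, as in \cite{abim}.

\begin{proposition}
\label{prop:Ghost}
Let $A=N_0\supset N_1\supset\dotsb\supset N_l$ be a filtration by submodules, with $N_l$ acyclic, such that every $\Phi(N_j/N_{j+1})$ is deep.
Then $l\geq p+1$.
\end{proposition}
\begin{proof}
Put $G_k=A/\Lambda^{>k}V$.
Let $M$ be a module with deep fibre and semifree resolution $P$, and let $1\leq k\leq p$.
The word length spectral sequence of $\Hom_A(P,G_k)$ has first page $\Lambda^{\leq k}V\otimes\Phi M$.
In word length $j<k$ its second page is $H^j(L;\Phi M)=0$.
Every morphism $M\to G_k$ in the derived category is therefore represented by a map with values in $\Lambda^kV$.
In particular, its composite with the projection $G_k\to G_{k-1}$ is zero.

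Suppose that $l\leq p$.
In the derived category, the projection $A\to G_l$ factors through $A/N_l$.
By the above, its composite with $G_l\to G_{l-1}$ vanishes on $N_{l-1}/N_l$, and so factors through $A/N_{l-1}$.
After $l$ such steps we find that the augmentation $A\to G_0=\Q$ factors through $A/N_0=0$.
This is impossible, since the augmentation is non-zero in cohomology.
\end{proof}

Applied to the filtration by the $M_i$, the proposition recovers the bound $h\geq p+1$.
To do better, we merge pairs of layers by means of the following lemma.

\begin{lemma}
\label{lem:Merge}
Let $b,c\in\m\setminus\m^2$ satisfy $cb=0$.
Then the kernel and the cokernel of the map $U\to U$, $u\mapsto ub$, are deep.
\end{lemma}
\begin{proof}
The initial forms of $b$ and $c$ are non-zero elements of $L/L^{(2)}\subset\gr L$, and their product in $U'$ is zero.
By the Poincar\'e--Birkhoff--Witt theorem, their product in the free graded commutative algebra on $\gr L$ is zero as well.
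They are therefore odd and proportional.
After rescaling $c$, we have $\ini(b)=\ini(c)=a$ with $a^2=0$.
The same theorem shows that $U'$ is free as a right module over the exterior algebra on $a$.
The left annihilator of $a$ is thus $U'a$, and $U'a\cong U'/U'a$ up to shift.

Let $J$ be the kernel, filtered as a submodule of $U$.
If $ub=0$ then $\ini(u)a=0$, so $\gr J\subset U'a$.
Since $Uc\subset J$, equality holds.

Now let $ub$ be a non-zero element of the image, with $u$ chosen as far along the $\m$-adic filtration as possible.
Then $\ini(u)\notin U'a$, since otherwise we could improve $u$ by subtracting an element of $Uc$.
Hence $\ini(ub)=\ini(u)a$.
It follows that $\gr(Ub)=U'a$, and so $\gr(U/Ub)=U'/U'a$.
Lemma \ref{lem:Deep} applies to both $J$ and $U/Ub$.
\end{proof}

\begin{proposition}
\label{prop:Lower}
Every elliptic space satisfies $h\geq 2p-2\nu$.
\end{proposition}
\begin{proof}
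Let $S$ be the set of indices $1\leq i\leq h-2$ for which $b_i$ and $b_{i+1}$ are both linear.
Each non-linear link excludes at most two indices, so $|S|\geq h-2-2\nu$.
For $i\in S$, the fibre of $M_{i-1}/M_{i+1}$ is an extension of the kernel of right multiplication by $b_i$ by its cokernel, up to shifts.
It is deep by \eqref{eqn:Links} and Lemma \ref{lem:Merge}.

Choose $S'\subset S$ consisting of indices of a single parity, with $|S'|\geq|S|/2$.
Delete the terms $M_i$ with $i\in S'$ from the filtration.
No two deleted terms are adjacent, so every remaining subquotient is either a layer or one of the modules just considered.
All of these have deep fibre, and Proposition \ref{prop:Ghost} gives
\[
p+1\;\leq\; h-|S'|\;\leq\;\tfrac12h+1+\nu\,.\qedhere
\]
\end{proof}

\section{Non-linear links and weights}
\label{S:Weights}
We next bound $\nu$ from above, by estimating the weight of the top cohomology class in two ways.
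Throughout this section $L^{(w+1)}=0$ with $w\geq2$, and we use the weighting of Lemma \ref{lem:Weighting}.
Its slope satisfies $\kappa=3w-2\geq 4$.
We put
\begin{equation}
\label{eqn:Rho}
\rho=\sum_{|v_i|\text{ odd}}(\ord v_i-1)\;-\sum_{|v_i|\text{ even}}\ord v_i\,.
\end{equation}
This integer depends only on the Lie algebra $L$.

\subsection{The weight of the top class}
The following induction with the Wang and Gysin sequences is a weighted form of a standard argument for the Toomer invariant (cf.~\cite{lupton}).

\begin{lemma}
\label{lem:Top}
The top non-zero cohomology group of $A$ contains a non-zero class represented by a cocycle of weight at least $(\kappa-1)p-\rho$.
\end{lemma}
\begin{proof}
We prove more generally that, for any elliptic minimal Sullivan algebra with a weighting of slope $\kappa$, there is such a cocycle of weight at least
\[
\beta=\sum_{|v_i|\text{ odd}}\wt v_i+\sum_{|v_i|\text{ even}}(\kappa-\wt v_i)\,.
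\]
For our weighting, $\beta=(\kappa-1)p-\rho$.

We use induction on the number of generators, the case $A=\Q$ being trivial.
The first generator $v$ is a cocycle, and $F=A/(v)$ inherits a weighting of slope $\kappa$.
The algebra $F$ is again elliptic.
Indeed, a finitely generated minimal algebra is elliptic precisely when $\Lambda V^\ev$ has finite dimensional quotient by the polynomial parts of the differentials of the odd generators \cite[Section 32]{fht}, and this condition passes to $F$.
Let $\omega$ be the cocycle of $F$ provided by induction, and let $\tilde\omega\in A$ be the same polynomial in $v_2,\dotsc,v_n$.

Suppose that $v$ is odd.
Then $v\tilde\omega$ is a cocycle, and there is an exact sequence $0\to vF\to A\to F\to 0$.
The cohomology of $F$ vanishes above degree $|\omega|$, and $|v|\geq 3$.
Hence $v\tilde\omega$ represents a non-zero class in the top degree of $H(A)$.
Its weight is at least $\wt v$ plus that of $\omega$.

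Suppose that $v$ is even.
The connecting map of the exact sequence $0\to A\xrightarrow{v}A\to F\to 0$ is an isomorphism from the top cohomology group of $F$ to that of $A$.
It sends $[\omega]$ to $[\omega']$, where $d\tilde\omega=v\omega'$.
The weight of $\omega'$ is at least $\kappa-\wt v$ plus that of $\omega$.
\end{proof}

\subsection{A weighted model of the filtration}
Put $o_i=1$ if $b_i$ is linear and $o_i=2$ otherwise, so that $b_i\in\m^{o_i}$.
Define an increasing sequence of integers by
\[
c_0=0\,,\qquad c_i=c_{i-1}+\kappa-o_i\,.
\]
Its last term is $c_{h-1}=(\kappa-1)(h-1)-\nu$.
Let $R_i$ be the resolution $R[-n_i]$ of the layer $K_i$, with all weights raised by $c_i$.
The generators of $R_i$ as a free $A$-module, namely the monomials of $W$, then have weight at most $c_i$.

\begin{lemma}
\label{lem:Model}
For $0\leq i\leq h-1$, the quotient $A/M_{i+1}$ has a semifree model $P_i$ with the following properties:
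\begin{enumerate}[label=(\roman*)]
  \item Its underlying graded module is $R_0\oplus\dotsb\oplus R_i$. The sums $R_j\oplus\dotsb\oplus R_i$ are submodules, and the successive quotients are the $R_j$.
  \item The inclusion $R_i\to P_i$ represents $K_i\to A/M_{i+1}$.
  \item The differential raises weight by at least $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $P_0=R_0$, and suppose that $P_{i-1}$ has been constructed.
The module $A/M_{i+1}$ is the homotopy fibre of a morphism $A/M_i\to K_i[1]$.
Represent this morphism by a map of $A$-modules
\[
\varphi\colon P_{i-1}\longrightarrow\Q[1-n_i]\,.
\]
We claim that $\varphi$ vanishes on every module generator of weight greater than $c_i-\kappa=c_{i-1}-o_i$.
The restriction of $\varphi$ to $R_{i-1}$ is the functional $\pm b_i\varepsilon$, so for the generators of $R_{i-1}$ the claim follows from Lemma \ref{lem:FibreOfQ}.
The generators of $R_j$ with $j\leq i-2$ have weight at most
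\[
c_{i-2}=c_{i-1}-\kappa+o_{i-1}\leq c_{i-1}-o_i\,,
\]
because $\kappa\geq4$.
For these there is nothing to check.

We now lift $\varphi$ to a map of $A$-modules $\psi\colon P_{i-1}\to R_i[1]$.
Let $\sigma$ denote the contraction of $R_i[1]$ induced by Lemma \ref{lem:Closure}.
Working through the generators $g$ of $P_{i-1}$ in a semifree order, set
\[
\psi(g)=\varphi(g)\cdot 1+\sigma\psi(dg)\,.
\]
By induction, $\psi(dg)$ is a cocycle with augmentation $\varphi(dg)=0$.
Hence $d\psi(g)=\psi(dg)$ and $\varepsilon\psi(g)=\varphi(g)$.

The map $\psi$ raises weight by at least $\kappa$.
Indeed, the first term has weight $c_i$, and it is non-zero only when $\wt g\leq c_i-\kappa$.
By induction, the second term has weight at least $(\wt g+2\kappa)-\kappa$.
The mapping fibre $P_i=P_{i-1}\oplus R_i$ of $\psi$ therefore has the required properties.
\end{proof}

\begin{proposition}
\label{prop:Upper}
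We have $\nu\leq(\kappa-1)(h-1-p)+\rho$.
\end{proposition}
\begin{proof}
Put $P=P_{h-1}$, which is a model of the $A$-module $A$.
Let $\gr P$ denote $P$ with the part of its differential that raises weight by exactly $\kappa$.
By Lemma \ref{lem:Closure}, the cohomology of $\gr R_j$ is one dimensional and lies in weight $c_j$.
By Lemma \ref{lem:Model}(i), the cohomology of $\gr P$ thus vanishes in weights outside the interval $[0,c_{h-1}]$.

The lowest weight component of a cocycle of $P$ is a cocycle of $\gr P$.
If its weight lies outside this interval, we can remove it by subtracting a coboundary, at the cost of terms of higher weight only.
As $P$ is finite dimensional in each degree, repeating this process gives two conclusions:
\begin{itemize}
  \item every cohomology class of $P$ has a representative of weight at least zero;
  \item every cocycle of weight at least $c_{h-1}+1$ is exact.
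\end{itemize}
Choose a cocycle $e\in P^0$ of weight at least zero that corresponds to $1\in H^0(A)$.
The map $A\to P$, $a\mapsto ae$, is then a quasi-isomorphism.
If $\omega$ is the cocycle of Lemma \ref{lem:Top}, then $\omega e$ is not exact and has weight at least $(\kappa-1)p-\rho$.
Consequently
\[
(\kappa-1)p-\rho\;\leq\; c_{h-1}=(\kappa-1)(h-1)-\nu\,.\qedhere
\]
\end{proof}

\section{Lower bounds for the total Betti number}
\label{S:Bounds}
The two estimates for $\nu$ combine to give an inequality in which the links no longer appear.

\begin{theorem}
\label{thm:General}
Let $X$ be an elliptic space, let $w\geq 2$ be an integer with $L^{(w+1)}=0$, and let $\rho$ be as in \eqref{eqn:Rho}.
Then
\[
h\;\geq\; p+1+\frac{p-1-2\rho}{6w-5}\,.
\]
\end{theorem}
\begin{proof}
Propositions \ref{prop:Lower} and \ref{prop:Upper} give
\[
h\;\geq\; 2p-2\rho-2(\kappa-1)(h-1-p)\,.
\]
This rearranges to $(2\kappa-1)(h-1-p)\geq p-1-2\rho$, and $2\kappa-1=6w-5$.
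\end{proof}

When $[L,[L,L]]=0$ we may take $w=2$.
Writing
\[
s=\dim[L,L]_\ev-\dim[L,L]_\od\,,
\]
we then have $\rho=s-q$, and Theorem \ref{thm:General} becomes
\begin{equation}
\label{eqn:TwoStep}
7h\;\geq\; 8p+2q-2s+6\,.
\end{equation}

\begin{theorem}
\label{thm:Short}
Let $X$ be an elliptic space with $[L,[L,L]]=0$. Then
\[
\dim \pi_\ast(X)\otimes\Q\;\leq\;\frac74\,\dim H^\ast(X;\Q)-\frac32\,.
\]
\end{theorem}
\begin{proof}
We have $s\leq\dim L_\ev=p$, and $q\leq p$ by \cite{halperin}.
Hence \eqref{eqn:TwoStep} gives
\[
7h\;\geq\; 6p+2q+6\;\geq\; 4(p+q)+6\,.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:Range}
In the situation of Theorem \ref{thm:General}, Hilali's conjecture holds for $X$ whenever
\[
p-2\rho\;\geq\;(6w-5)(q-2)+2\,.
\]
In particular, it holds whenever $[L,[L,L]]=0$ and $p+12\geq 5q+2s$.
\end{corollary}
\begin{proof}
Under the first condition, the fraction in Theorem \ref{thm:General} is greater than $q-2$.
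Since $h$ is an integer, $h\geq p+q$.
The second condition is the case $w=2$.
\end{proof}

\begin{example}
\label{exam:NonHyper}
Take closed generators $a_1,a_2,a_3$ of degree $3$, together with generators $x,y,z$ of degrees $8$, $13$ and $15$, and set
\[
dx=a_1a_2a_3\,,\qquad dy=xa_1a_2\,,\qquad dz=x^2-2ya_3\,.
\]
This defines a minimal Sullivan algebra, which is elliptic because the polynomial part of $dz$ is $x^2$.
Only $z$ has non-zero quadratic differential, so $[L,[L,L]]=0$.
There is no non-zero cocycle of degree $8$, and so the algebra is neither hyperelliptic nor two-stage.

Ellipticity and the condition on $L$ are preserved by tensor products.
They are also preserved by adjoining an odd generator whose differential is any cocycle of even degree in $\Lambda^{\geq3}V$, and this step may be repeated indefinitely.
Theorem \ref{thm:Short} applies to all of the resulting spaces.
\end{example}

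\begin{remark}
Two things separate these results from the full conjecture.
First, Lemma \ref{lem:Merge} says nothing about zero divisors in $\m^2$, so Proposition \ref{prop:Lower} must give up two layers for each non-linear link.
This loss, together with the slope required in Lemma \ref{lem:Weighting}, accounts for the factor $7/4$.
Second, when many odd generators have order three or more, $\rho$ can exceed $p/2$, and Theorem \ref{thm:General} is then no stronger than $h\geq p+1$.
We do not know whether the factor two in \eqref{eqn:Classical} can be lowered uniformly over all elliptic spaces.
\end{remark}

\end{document}
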